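\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\EE}{\mathbb E}

\title{Eulerian orientations and the six-vertex model\\ in polylogarithmic parallel time.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Eulerian orientations of an arbitrary graph with $m$ edges can be sampled almost uniformly, and counted approximately, in parallel time $O(\log^2 m)$ on polynomially many processors. The same holds for the six-vertex model whenever the squares of its three weights satisfy the triangle inequalities. We assume no planarity, no bound on the degrees and no decay of correlations. The proof rests on an entropy inequality for the exchange of alternating paths between two configurations with different densities of defects.
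\end{abstract}

\section{Introduction}

Let $G$ be a finite graph with $m$ edges, all of whose degrees are even. An orientation of $G$ is \emph{Eulerian} if every vertex has as many incoming as outgoing edges. The uniform measure on Eulerian orientations is Pauling's \emph{ice model}. Giving weights $a,a,b,b,c,c$ to the six possible states of a vertex of degree four yields the \emph{six-vertex model}; see Section~\ref{sec:model} for definitions.

Mihail and Winkler \cite{MW} proved that counting Eulerian orientations is $\#\mathrm P$-complete, and that it can be done approximately in randomized polynomial time. Cai, Liu and Lu \cite{CLL} obtained such an approximation for the six-vertex model when $a^2,b^2,c^2$ satisfy the triangle inequalities. Both algorithms run a Markov chain for polynomially many consecutive steps. They leave open whether these problems are in $\mathrm{RNC}$, that is, whether they can be solved in polylogarithmic time on polynomially many processors with access to random bits. We answer this question. Here is an informal version of the result; the full one is Theorem~\ref{thm:main}.

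\begin{thm}\label{thm:intro}
Approximate sampling and approximate counting of Eulerian orientations of arbitrary graphs are in $\mathrm{RNC}$. The same is true of the six-vertex model on arbitrary $4$-regular graphs, as soon as
\[
a^2\le b^2+c^2,\qquad b^2\le a^2+c^2,\qquad c^2\le a^2+b^2 .
\]
\end{thm}

\begin{rem}
Teng \cite{Teng} showed that the step-by-step simulation of the usual Markov chains on matchings is $\mathrm P$-complete. Parallel samplers for related models have since been obtained in two ways.

The first uses determinants to count. It applies to arborescences \cite{AHSS}, and to determinantal processes and directed Eulerian tours \cite{AHLVXY}. No such formula is expected for Eulerian orientations.

The second applies when local dynamics relax quickly. For the monomer-dimer model at a \emph{fixed} activity, on a graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, Harris, Kolmogorov, Liu, Yin and Zhang \cite{HKLYZ} obtain time $\widetilde O(\Delta^4)$, and Miao and Yin \cite{MY} obtain $\widetilde O(\min\{\Delta,m^{1/3},\sqrt n\})$. The ice rule is a hard constraint, corresponding to an activity which grows with the size of the graph, so these results do not apply. To our knowledge, no polylogarithmic bound has been published for Eulerian orientations, even of $4$-regular graphs.
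\end{rem}

Our approach is to allow edges whose two halves disagree, at a cost $x$ each. For $x=1$ the vertices are independent. For $x=1/m$ there are no such defects with probability at least $1/e$. We pass from one value to the other in $O(\log m)$ levels, and let configurations of neighboring levels exchange alternating paths and cycles. The measures of two neighboring levels are nearly singular. The main point is that, after one exchange, each of the two configurations nevertheless carries at most $51\%$ of the relative entropy of the pair.

Several ingredients come from earlier work. Encoding Eulerian orientations by matchings goes back to Schrijver \cite{Sch} and to \cite{MW}. Exchanging clusters between replicas at different parameters is an idea of Swendsen and Wang \cite{SW}. Exchanging alternating paths within a population of matchings was proposed by Rabinovich, Sinclair and Wigderson \cite{RSW}. Replicas on several levels, with exchanges of cycles, also appear in the recent sequential algorithm for counting perfect matchings \cite{OAI,LM}.

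\medskip
\textbf{Outline of the paper}
\begin{itemize}
\item \underline{Section \ref{sec:2}}. Definition of the model, of its encoding by slots, and of the version with defects. Bound on the probability of having no defect.
\item \underline{Section \ref{sec:3}}. Facts on relative entropy. Statement of Theorem~\ref{thm:main}.
\end{itemize}
The last three sections contain the proof.
\begin{itemize}
\item \underline{Section \ref{sec:4}}. Definition of the exchange move. Exploration of a pair of configurations, one component at a time.
\item \underline{Section \ref{sec:5}}. Stability of the chain rule for entropy under a bounded change of measure. Entropy inequality for the exchange move: \emph{this is the heart of the argument.}
\item \underline{Section \ref{sec:6}}. Exponential decay of entropy for exchanges along a binary tree. End of the proof of Theorem~\ref{thm:main}.
\end{itemize}

\section{Eulerian orientations via slots and defects}\label{sec:2}

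Throughout, $G=(V,E)$ is a finite graph with $m\ge2$ edges, and loops and multiple edges are allowed. Every vertex $v$ has even degree $2k_v\ge 2$. An edge consists of two \emph{half-edges}, and $\bar h$ denotes the half-edge opposite to $h$.

\subsection{The model}\label{sec:model}

Each vertex is of one of two types, which determines its weight in an Eulerian orientation.
\begin{itemize}
\item An \emph{ice vertex} has any even degree and has weight $1$.
\item A \emph{weighted vertex} has four half-edges $h_1,h_2,h_3,h_4$, and comes with positive rational numbers $a_1,a_2,a_3$, which may depend on the vertex. It has weight $a_i$ when $h_i$ and $h_4$ are both outgoing or both incoming. We assume that
\begin{equation}\label{equ:W}
a_i^2\le a_j^2+a_k^2\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
\end{itemize}
The weight of an Eulerian orientation is the product of the weights of the vertices. The \emph{partition function} $Z(G)$ is the sum of the weights of all Eulerian orientations, and the \emph{Boltzmann measure} $\mathbb P_G$ is proportional to the weight.

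\subsection{Slots}

Attach $k_v$ \emph{slots} to every vertex $v$, and define a weight $u(s,h)\geq 0$ for each slot $s$ and half-edge $h$ at $v$. At an ice vertex, $u\equiv1$. At a weighted vertex with slots $s$ and $t$, set, for $\{i,j,k\}=\{1,2,3\}$,
\[
u(s,h_i)=\frac{a_j^2+a_k^2-a_i^2}{2a_ja_k},\qquad u(t,h_i)=a_i,\qquad u(s,h_4)=1,\qquad u(t,h_4)=0.
\]
These numbers are non-negative by \eqref{equ:W}.

A \emph{configuration} $\xi$ assigns to the slots of each vertex distinct half-edges of that vertex, in such a way that $w(\xi)=\prod_s u(s,\xi(s))$ is positive. A half-edge assigned to a slot is \emph{occupied}, and is thought of as outgoing.

For a set $S$ of half-edges at $v$, let $F_v(S)$ be the total weight of the assignments at $v$ which occupy exactly $S$. It vanishes unless $|S|=k_v$. In that case it equals $k_v!$ at an ice vertex, while at a weighted vertex
\begin{equation}\label{equ:F}
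F_v(\{h_i,h_4\})=a_i,\qquad F_v(\{h_i,h_j\})=u(s,h_i)a_j+u(s,h_j)a_i=a_k .
\end{equation}

\subsection{Defects}

An edge is a \emph{defect} of $\xi$ if both or neither of its half-edges are occupied. Let $d(\xi)$ be the number of defects. For $x\in[0,1]$, with the convention $0^0=1$, define
\[
Y(x)=\sum_\xi w(\xi)\,x^{d(\xi)},\qquad \mu_x(\xi)=\frac{w(\xi)\,x^{d(\xi)}}{Y(x)} .
\]
A configuration without defects defines an Eulerian orientation. By \eqref{equ:F}, the law of this orientation under $\mu_x(\,\cdot\mid d=0)$ is $\mathbb P_G$, and
\begin{equation}\label{equ:ends}
Y(0)=Z(G)\prod_{v\text{ ice}}k_v!\,,\qquad
Y(1)=\prod_{v\text{ ice}}\frac{(2k_v)!}{k_v!}\prod_{v\text{ weighted}}2(a_1+a_2+a_3).
\end{equation}
Under $\mu_1$, the assignments at different vertices are independent.

The next lemma uses the classical decomposition of Eulerian orientations into circuits, as in \cite{MW,CLL}.

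\begin{lem}\label{lem:defects}
For every $x\in[0,1]$, we have $\mu_x(d=0)\ge(1+x)^{-m}$.
\end{lem}

\begin{proof}
We first claim that
\[
F_v(S)=\sum_{\pi}c_v(\pi)\,\mathbf 1\{S\text{ contains exactly one element of each pair of }\pi\},
\]
where $\pi$ runs over pairings of the half-edges at $v$, and $c_v\ge0$. At an ice vertex take $c_v\equiv1$, since a set of size $k_v$ is compatible with $k_v!$ pairings. At a weighted vertex, let $\pi_i$ be the pairing containing $\{h_i,h_4\}$, and take $c_v(\pi_i)=\frac12(a_j+a_k-a_i)$, which is non-negative by \eqref{equ:W}. Each of the two blocks of $\pi_i$ is compatible with $\pi_j$ and $\pi_k$ only, and $c_v(\pi_j)+c_v(\pi_k)=a_i$. This proves the claim.

Now write the factor contributed by an edge as $x+(1-x)\mathbf 1\{\text{it is not a defect}\}$, and expand. Given a set $C\subseteq E$ and a family $\pi=(\pi_v)$ of pairings, link two half-edges if they are paired by $\pi$, or if they form an edge outside $C$. The resulting graph is a union of paths and even cycles; let $n(\pi,C)$ be their number. On each of them there are exactly two ways to alternate between occupied and unoccupied half-edges. Hence
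\[
Y(x)=\sum_{C\subseteq E}x^{|C|}(1-x)^{m-|C|}\sum_{\pi}2^{n(\pi,C)}\prod_v c_v(\pi_v).
\]
Since $n(\pi,C)\le n(\pi,\emptyset)+|C|$, we obtain $Y(x)\le(1+x)^mY(0)$. Finally, $\mu_x(d=0)=Y(0)/Y(x)$.
\end{proof}

\section{Statement of main result}\label{sec:3}

\subsection{Relative entropy}

For probability measures $Q\ll P$ on a finite set, the \emph{relative entropy} is
\[
\KL QP=\sum_\omega Q(\omega)\log\frac{Q(\omega)}{P(\omega)}=\sum_\omega P(\omega)\,\psi\Bigl(\frac{Q(\omega)}{P(\omega)}\Bigr),
\]
where $\psi(r)=r\log r-r+1\ge0$. We use the following standard facts \cite{CT}.
\begin{itemize}
\item \emph{Convexity}: $\KL QP$ is convex in $Q$.
\item \emph{Data processing}: it does not increase when the same Markov kernel is applied to $Q$ and $P$.
\item \emph{Chain rule}: for a sequence of random variables, it is the sum of the $Q$-expectations of the relative entropies of the successive conditional laws.
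\item \emph{Pinsker's inequality}: $2\|Q-P\|_{\mathrm{TV}}^2\le\KL QP$.
\end{itemize}

\subsection{Statement of main result}

The model of computation is a parallel random access machine with concurrent reads and writes, whose processors have access to fair random bits. Let $N\ge m$ be the length of the input, which consists of $G$ and of the weights written in binary.

\begin{thm}\label{thm:main}
Consider the model of Section~\ref{sec:model}, with weights satisfying \eqref{equ:W}, and let $\varepsilon\in(0,\frac14)$. Each of the following tasks can be performed in parallel time $O(\log^2(N/\varepsilon))$.
\begin{enumerate}
\item On $(N\log(1/\varepsilon))^{O(1)}$ processors, produce an output whose law is within total variation distance $\varepsilon$ of $\mathbb P_G$.
\item On $(N/\varepsilon)^{O(1)}$ processors, produce a number $\widehat Z$ such that $|\widehat Z-Z(G)|\le\varepsilon Z(G)$ with probability at least $\frac34$.
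\end{enumerate}
All implied constants are absolute.
\end{thm}

\begin{rem}$\,$
\begin{itemize}
\item Examples are square ice on the torus, three-dimensional ice with periodic boundary conditions, and regular tournaments. By Lenard's correspondence \cite{Lieb}, the theorem also applies to proper $3$-colorings of quadrangulations of the sphere.
\item The theorem does not cover weights violating \eqref{equ:W}, or prescribed boundary orientations such as domain walls. We do not try to optimize the number of processors.
\end{itemize}
\end{rem}

\section{Exchanging paths between two configurations}\label{sec:4}

Let $\lambda\in(0,1)$ be a rational constant, whose value is fixed in Section~\ref{sec:sharing}. In this section and the next, $x,y\in(0,1]$ satisfy $\lambda\le y/x\le\lambda^{-1}$, and $\Pi=\mu_x\otimes\mu_y$.

\subsection{The exchange move}

Slots and half-edges are both called \emph{sites}. The \emph{partner} of a site in a configuration $\xi$ is defined as follows. The partner of a slot $s$ is $\xi(s)$, that of an occupied half-edge is its slot, and an unoccupied half-edge has none.

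Consider a pair $(\xi,\eta)$ of configurations. A half-edge is \emph{single} if it is occupied in exactly one of them. The \emph{superposition graph} has the sites as vertices. Each site is joined to its partners in $\xi$ and in $\eta$, and $h$ is joined to $\bar h$ when both are single. All degrees in this graph are at most two.

An \emph{end} is a single half-edge whose opposite is not single. Ends have degree one, so a connected component contains at most two of them. The edge of $G$ containing an end is a defect of exactly one of $\xi$ and $\eta$.

To \emph{swap} a component $C$ is to interchange, for every site of $C$, its partners in $\xi$ and in $\eta$.

\begin{lem}\label{lem:swap}
Swapping a component $C$ produces a pair of configurations with the same superposition graph and the same single half-edges. The occupation of the other half-edges is unchanged. The $\Pi$-probability of the pair is multiplied by
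\[
\rho_C=(y/x)^{\,n_\xi-n_\eta}\in[\lambda^2,\lambda^{-2}],
\]
where $n_\xi$, respectively $n_\eta$, is the number of ends of $C$ lying on a defect of $\xi$, respectively of $\eta$. The number $\rho_C$ is not affected by swapping other components.
\end{lem}

\begin{proof}
The set $C$ is closed under taking partners in either configuration. The swap therefore gives two valid assignments, and it preserves $w(\xi)w(\eta)$. It also preserves the unordered pair of partners of every site, which proves the first two assertions.

It remains to follow the defects. Consider an edge $\{h,\bar h\}$ of $G$.
\begin{itemize}
\item If neither half is single, their occupations do not change.
\item If both are single, they lie in the same component. The edge is a defect of both configurations or of neither, and a swap does not change this.
\item If only $h$ is single, then $h$ is an end. Swapping its component moves the defect from one configuration to the other, and swapping any other component has no effect on this edge.\qedhere
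\end{itemize}
\end{proof}

The \emph{exchange move} swaps each component $C$ independently, with probability $\rho_C/(1+\rho_C)$. By Lemma~\ref{lem:swap}, it resamples the pair from $\Pi$ conditioned on its orbit under swaps. Thus it preserves $\Pi$. Moreover, whatever the law of the input, the law of the output is \emph{balanced}, meaning that its density with respect to $\Pi$ is invariant under swaps.

\subsection{Exploration of a pair}\label{sec:explo}

We reveal a pair $(\xi,\eta)$ in \emph{stages}, one for each component. Fix an order on the sites. A stage begins with the toss of a fresh fair coin $\kappa\in\{0,1\}$. During the stage every question is put to both configurations: first to $\xi$ if $\kappa=0$, and first to $\eta$ if $\kappa=1$.

Declare the first site not treated in earlier stages to be \emph{discovered}. As long as there is a discovered site which has not been treated, treat the first such site $z$ as follows.
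\begin{enumerate}
\item Ask for the partner of $z$. The sites given as answers are discovered.
\item If $z$ turns out to be a single half-edge, ask whether $\bar z$ is occupied. If the two answers differ, then $\bar z$ is discovered.
\end{enumerate}
The sites treated during a stage form one component. The \emph{word} $\omega$ of the stage is the sequence of answers, in the order received. Answers of odd rank come from $\xi$ if $\kappa=0$, and from $\eta$ if $\kappa=1$. Given the earlier stages, the next question and the decision to stop depend only on the word so far, and not on $\kappa$. The complete transcript of coins and answers determines $(\xi,\eta)$.

\begin{lem}\label{lem:coin}
Let $\Theta$ be a balanced law on pairs. Let $H$ be a transcript of the first few stages, of positive probability under $\Theta$, after which some site is still untreated. Let $P_\kappa$ and $Q_\kappa$ be the laws of the word of the next stage, given $H$ and the coin $\kappa$ of that stage, when the pair has law $\Pi$ and $\Theta$ respectively. Then there is a function $\beta$ with values in $[\lambda^2,\lambda^{-2}]$ such that
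\[
P_1=\beta P_0\qquad\text{and}\qquad Q_1=\beta Q_0 .
\]
\end{lem}

\begin{proof}
Swap the component $C$ explored in this stage, and at the same time replace $\kappa$ by $1-\kappa$. This map is an involution.

It preserves $H$. Indeed, an earlier question either concerns a site of an earlier component, or asks about the occupation of a half-edge which is not single. In both cases the answers are unchanged, by Lemma~\ref{lem:swap}.

It also preserves the word $\omega$. Indeed, a question of the present stage either concerns a site of $C$, or asks about the occupation of a half-edge which is not single. In the first case the two answers are interchanged, and so is the order in which they are received. In the second case the two answers are equal and unchanged.

We thus have a bijection between the pairs producing $(H,\kappa=0,\omega)$ and those producing $(H,\kappa=1,\omega)$. It multiplies $\Pi$ by $\rho_C$, and since $\Theta$ is balanced, it multiplies $\Theta$ by the same factor. When $\kappa=0$, the word $\omega$ identifies the ends of $C$ and the configuration holding each of their defects. Hence $\rho_C$ is a function $\beta(\omega)$.
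\end{proof}

\section{Sharing of relative entropy}\label{sec:5}

By Lemma~\ref{lem:coin}, interchanging the roles of $\xi$ and $\eta$ during one stage amounts to a bounded change of measure. In Section~\ref{sec:tilt} we show that such a change has little effect on the terms of the chain rule, however long the word is. In Section~\ref{sec:sharing} we deduce the entropy inequality.

\subsection{The chain rule under a change of measure}\label{sec:tilt}

Consider a finite set of words, none of which is a prefix of another, and probability measures $Q\ll P$ on it. For a prefix $p$, write $Q(p)$ for the probability that the word begins with $p$, and $Q(\cdot\mid p)$ for the law of the next letter. Set
\[
K_t(Q,P)=\sum_{p}Q(p)\,\KL{Q(\cdot\mid p)}{P(\cdot\mid p)},
\]
where the sum is over proper prefixes of length $t-1$ with $Q(p)>0$. The chain rule reads $\sum_tK_t(Q,P)=\KL QP$.

\begin{lem}\label{lem:tilt}
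There is an absolute constant $C_0$ with the following property. Let $\gamma\in(0,\frac12]$, and let $\beta$ be a function on words such that $|\beta-1|\le\gamma$, and such that $\beta P$ and $\beta Q$ are both probability measures. Then
\[
\sum_t\bigl|K_t(\beta Q,\beta P)-K_t(Q,P)\bigr|\le C_0\,\gamma\,\KL QP .
\]
\end{lem}

\begin{proof}
In this proof, $C$ denotes absolute constants. Write $\beta=1+\gamma b$. Then $|b|\le1$, and $b$ has mean zero under both $P$ and $Q$. For $z\in I=[-\frac12,\frac12]$, define the probability measures
\[
P^z=(1+zb)P,\qquad Q^z=(1+zb)Q .
\]
The density of $Q^z$ with respect to $P^z$ does not depend on $z$, and $\psi\geq 0$. Therefore
\begin{equation}\label{equ:total}
\KL{Q^z}{P^z}\le\tfrac32\,\KL QP .
\end{equation}

Let $p$ be a proper prefix with $Q(p)>0$, and let $q$ be an extension of $p$ by one letter, with $P(q)>0$. Define
\[
\varphi_q(z)=Q^z(p)\,\frac{P^z(q)}{P^z(p)}\;\psi(r(z)),\qquad r(z)=\frac{Q^z(q)\,P^z(p)}{Q^z(p)\,P^z(q)} .
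\]
Then $K_t(Q^z,P^z)$ is the sum of $\varphi_q(z)$ over all such $q$ of length $t$. We claim that
\begin{equation}\label{equ:claim}
|\varphi_q'(z)|\le C\bigl(\varphi_q(-\tfrac12)+\varphi_q(0)+\varphi_q(\tfrac12)\bigr)\qquad\text{for all }z\in I .
\end{equation}
Integrating \eqref{equ:claim} from $0$ to $\gamma$, summing over $q$ and using \eqref{equ:total} proves the lemma.

To prove \eqref{equ:claim}, let $b_1,b_2,b_3,b_4\in[-1,1]$ be the conditional means $\EE_Q[b\mid p]$, $\EE_P[b\mid q]$, $\EE_P[b\mid p]$ and $\EE_Q[b\mid q]$, with $b_4=0$ if $Q(q)=0$. Put $\ell_i(z)=1+zb_i\in[\frac12,\frac32]$ and $r_0=r(0)$. Up to a positive factor independent of $z$,
\[
\varphi_q=g\,\psi(r),\qquad\text{where}\quad g=\frac{\ell_1\ell_2}{\ell_3},\qquad r=r_0\,\frac{\ell_3\ell_4}{\ell_1\ell_2}.
\]
On $I$ we have $\frac16\le g\le\frac92$ and $|g'|\le6g$, as well as $r_0/9\le r\le9r_0$ and $|r'|\le8r$. If $r_0=0$, then $\psi(r)\equiv1$ and \eqref{equ:claim} is clear. Otherwise, since $\psi'=\log$, it is enough to show that on $I$,
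\begin{equation}\label{equ:scalar}
\psi(r)+|r'\log r|\le C\,\Psi,\qquad\text{where}\quad\Psi=\max_{z\in\{-\frac12,0,\frac12\}}\psi(r(z)).
\end{equation}
There are three cases.
\begin{itemize}
\item If $r_0\ge18$, then $2\le r\le9r_0$. The left side is at most $Cr_0\log r_0\le C\psi(r_0)$.
\item If $r_0\le\frac1{18}$, then $r\le\frac12$. The left side is at most $C$, while $\psi(r_0)\ge\frac12$.
\item Otherwise $r\in[\frac1{162},162]$. On this interval $\psi(r)$ is comparable to $(r-1)^2$, and $|\log r|\le C|r-1|$. Now $r-1=R/(\ell_1\ell_2)$, where $R=r_0\ell_3\ell_4-\ell_1\ell_2$ is a polynomial of degree at most two. At the three points $-\frac12,0,\frac12$ we have $|R|\le C\sqrt\Psi$. By Lagrange interpolation, $|R|+|R'|\le C\sqrt\Psi$ on all of $I$. Hence $|r-1|+|r'|\le C\sqrt\Psi$ on $I$, which gives \eqref{equ:scalar}.\qedhere
\end{itemize}
\end{proof}

\subsection{The entropy inequality}\label{sec:sharing}

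Fix the rational number $\lambda<1$ so close to $1$ that $\gamma=\lambda^{-2}-1$ satisfies $\gamma\le\frac12$ and $C_0\gamma\le\frac1{50}$. Set $\theta=0.51$.

\begin{prop}\label{prop:share}
Let $\Theta_0$ be any law on pairs of configurations, and let $\Theta$ be the law obtained after one exchange move. Its marginals $\Theta^{(1)}$ and $\Theta^{(2)}$ satisfy
\[
\KL{\Theta^{(1)}}{\mu_x}\le\theta\,\KL{\Theta_0}{\Pi},\qquad
\KL{\Theta^{(2)}}{\mu_y}\le\theta\,\KL{\Theta_0}{\Pi}.
\]
\end{prop}

\begin{proof}
The assumption on $x$ and $y$ is symmetric, so we only prove the first inequality. By data processing, $\KL\Theta\Pi\le\KL{\Theta_0}\Pi$.

Let $P$ and $Q$ be the laws of the complete transcript of the exploration when the pair has law $\Pi$ and $\Theta$ respectively. The transcript determines the pair, and the coins have the same law in both cases, so $\KL QP=\KL\Theta\Pi$. Apply the chain rule to the transcript, one coin or one answer at a time. The coins contribute nothing, and thus
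\[
\KL\Theta\Pi=A_\xi+A_\eta,
\]
where $A_\xi$ collects the terms of the answers given by $\xi$, and $A_\eta$ those of the answers given by $\eta$.

\smallskip
\emph{Step 1: $\KL{\Theta^{(1)}}{\mu_x}\le A_\xi$.} Define a third law $\widetilde Q$ on transcripts. Given the past, an answer of $\xi$ follows its conditional law under $P$. A coin or an answer of $\eta$ follows its conditional law under $Q$, or under $P$ if the past has $Q$-probability zero. By the chain rule, $\KL Q{\widetilde Q}=A_\xi$.

Every answer depends on only one of the two configurations. The pairs compatible with a partial transcript therefore form a product set $\mathcal A\times\mathcal B$. As $\Pi$ is a product measure, the $P$-probability of an answer of $\xi$ which reduces $\mathcal A$ to $\mathcal A'$ is $\mu_x(\mathcal A')/\mu_x(\mathcal A)$. Along a complete transcript these ratios telescope to $\mu_x(\xi)$. For fixed $\xi$, the remaining factors are the transition probabilities of a process generating the coins and the answers of $\eta$, so their product sums to one. Hence $\xi$ has law $\mu_x$ under $\widetilde Q$, and Step~1 follows by data processing.

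\smallskip
\emph{Step 2: $A_\xi\le\theta(A_\xi+A_\eta)$.} It suffices to prove this for the contribution of one stage, conditionally on the transcript $H$ of the earlier ones. The law $\Theta$ is balanced, so Lemma~\ref{lem:coin} applies. With its notation, put $K_t^\kappa=K_t(Q_\kappa,P_\kappa)$. The conditional contributions of the stage to $A_\xi$ and $A_\eta$ are
\[
\alpha_\xi=\frac12\Bigl(\sum_{t\text{ odd}}K_t^0+\sum_{t\text{ even}}K_t^1\Bigr),\qquad
\alpha_\eta=\frac12\Bigl(\sum_{t\text{ odd}}K_t^1+\sum_{t\text{ even}}K_t^0\Bigr).
\]
The function $\beta$ of Lemma~\ref{lem:coin} satisfies $|\beta-1|\le\gamma$. By Lemma~\ref{lem:tilt},
\[
\alpha_\xi-\alpha_\eta\le\frac12\sum_t|K_t^1-K_t^0|\le\frac{C_0\gamma}2\sum_tK_t^0\le\frac1{50}(\alpha_\xi+\alpha_\eta).
\]
This is equivalent to $\alpha_\xi\le\theta(\alpha_\xi+\alpha_\eta)$.
\end{proof}

\begin{rem}
If $x=y$, the two marginals of $\Theta$ are equal, and the proposition holds with $\theta=\frac12$ by superadditivity of relative entropy with respect to a product measure. For $x\ne y$, swapping all components at once may change $\Pi$ by an exponentially large factor. The exploration lets us use the symmetry on one component at a time, where the factor is bounded.
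\end{rem}

\section{From pairs of configurations to a tree of configurations}\label{sec:6}

\subsection{The algorithm}

Let $x\in[\frac1{2m},1]$; our aim is to sample from $\mu_x$. Let $L=O(\log m)$ be the smallest integer such that $\lambda^L\le\frac1{2m}$. Consider the complete binary tree of height $L$, with its edges properly colored with three colors. It has $m^{O(1)}$ nodes.

Denote by $|i|$ the height of a node $i$, so that leaves have height $0$ and the root has height $L$. Set
\[
x_i=\max(x,\lambda^{|i|}).
\]
Then $x_i=1$ at the leaves, $x_i=x$ at the root, and the parameters of adjacent nodes have a ratio in $[\lambda,\lambda^{-1}]$.

Every node holds a configuration. Initially these are independent with law $\mu_1$. One \emph{round} consists of two steps.
\begin{enumerate}
\item Choose a color uniformly at random. For every edge $ij$ of this color, apply the exchange move with parameters $(x_i,x_j)$ to the configurations held by $i$ and $j$.
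\item Replace the configuration of every leaf by a fresh sample from $\mu_1$.
\end{enumerate}

\subsection{Decay of relative entropy}

For a set $B$ of nodes, let $D_t(B)$ be the relative entropy, with respect to $\bigotimes_{i\in B}\mu_{x_i}$, of the joint law of the configurations held by $B$ after $t$ rounds. Let $B^\circ$ be the set of nodes of $B$ which are not leaves, and define
\[
\Phi(B)=\sum_{i\in B^\circ}\phi_i,\qquad\text{where }\phi_i=2^{|i|/2}.
\]

\begin{prop}\label{prop:decay}
For every set $B$ of nodes and every $t\ge0$,
\[
D_t(B)\le m\log(2m)\,(0.991)^t\,\Phi(B).
\]
\end{prop}

\begin{proof}
We argue by induction on $t$. Since $Y(x_i)\le Y(1)$ and $d\le m$, we have $\mu_1/\mu_{x_i}\le(2m)^m$. The initial configurations are independent, and those of the leaves have the right law. Thus $D_0(B)\le m\log(2m)\,|B^\circ|$, which settles the case $t=0$.

Consider now an arbitrary joint law of the configurations, and a single exchange along an edge $ij$. Write $D$ and $D'$ for the relative entropies before and after it. If $B$ contains both or neither of $i$ and $j$, then $D'(B)\le D(B)$ by data processing.

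Suppose that $i\in B$ and $j\notin B$. Condition on the configurations of $B\setminus\{i\}$, which the move does not modify, and apply Proposition~\ref{prop:share} to the conditional law of the pair. By the chain rule,
\[
D'(B)-D(B\setminus\{i\})\le\theta\bigl(D(B\cup\{j\})-D(B\setminus\{i\})\bigr),
\]
that is,
\begin{equation}\label{equ:dual}
D'(B)\le\theta\,D(B\cup\{j\})+(1-\theta)\,D(B\setminus\{i\}).
\end{equation}

Define a random set $B'$ from $B^\circ$ as follows. Choose a uniform color. Independently for each edge of that color with exactly one endpoint in $B^\circ$, add the other endpoint with probability $\theta$, and otherwise remove the endpoint which is in $B^\circ$. We claim that
\begin{equation}\label{equ:step}
D_{t+1}(B)\le\EE\,D_t(B').
\end{equation}
Indeed, after the second step of the round the leaves are independent of the other nodes and have the right law, so $D_{t+1}(B)=D_{t+1}(B^\circ)$. For a given color, the exchanges take place on disjoint edges, and we apply the bounds above to one edge after another. Averaging over the color by convexity gives \eqref{equ:step}.

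It remains to prove that $\EE\,\Phi(B')\le0.991\,\Phi(B)$. Fix the color, and let $ij$ be an edge of this color. If exactly one of its endpoints is in $B^\circ$, its expected contribution to $\Phi(B')$ is at most $\theta(\phi_i+\phi_j)$. If both are, its contribution is $\phi_i+\phi_j\le2\theta(\phi_i+\phi_j)$. We may therefore charge $\theta(\phi_i+\phi_j)$ to each $i\in B^\circ$ having an edge $ij$ of the chosen color, and $\phi_i$ to each $i\in B^\circ$ having none.

Now average over the color. A node of $B^\circ$ other than the root has a parent and two children, so its mean charge is
\[
\theta\Bigl(1+\frac13\Bigl(\sqrt2+\frac2{\sqrt2}\Bigr)\Bigr)\phi_i=\theta\Bigl(1+\frac{2\sqrt2}3\Bigr)\phi_i\le0.991\,\phi_i .
\]
The mean charge of the root is $\bigl(\frac13+\frac23\theta(1+\frac1{\sqrt2})\bigr)\phi_i\le0.92\,\phi_i$. This completes the induction.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:main}}

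\textbf{Sampling from $\mu_x$.} Let $x\in[\frac1{2m},1]$ be a rational number with $N^{O(1)}$ bits, and let $\delta\in(0,\frac14)$. Apply Proposition~\ref{prop:decay} to the root, and use Pinsker's inequality. After $O(\log(m/\delta))$ rounds, the configuration of the root is within total variation distance $\delta/2$ of $\mu_x$.

Each round takes parallel time $O(\log(N/\delta))$. Indeed, the components of a superposition graph are paths and cycles, which are found by pointer jumping. By Lemma~\ref{lem:swap}, the probability of swapping a component takes at most five values for each level of the tree, and these are computed once in advance. A sample from $\mu_1$ is drawn independently at each vertex, by sorting random keys at an ice vertex, and from a table of bounded size at a weighted vertex.

All random choices can be made with $O(\log(N/\delta))$ fair bits each, at a total cost of at most $\delta/2$ in total variation. We thus sample from $\mu_x$ within distance $\delta$, in time $O(\log^2(N/\delta))$, on $(N\log(1/\delta))^{O(1)}$ processors.

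\medskip
\textbf{Proof of Point 1.} Take $x=1/m$. By Lemma~\ref{lem:defects}, $\mu_x(d=0)\ge1/e$. Draw $r=\lceil3\log(2/\varepsilon)\rceil$ independent samples in parallel, each with accuracy $\delta=\varepsilon/(2r)$. Output the orientation given by the first sample without defects, and report a failure if there is none.

With exact samples, a failure would have probability at most $(1-1/e)^r\le\varepsilon/2$, and conditionally on success the output would have law $\mathbb P_G$. Using approximate samples adds at most $r\delta=\varepsilon/2$ to the total variation distance.

\medskip
\textbf{Proof of Point 2.} We use the usual telescoping product. Let $\tau=1-\frac1{2m}$, and let $J=O(m\log m)$ be the smallest integer such that $\tau^J\le1/m$. Note that $\tau^J\ge\frac1{2m}$. We have
\[
Y(0)=Y(1)\cdot\prod_{j=0}^{J-1}\EE_{\mu_{\tau^j}}\bigl[\tau^{d}\bigr]\cdot\mu_{\tau^J}(d=0).
\]
Each of the $J+1$ factors after $Y(1)$ is the mean of a random variable with values in $[0,1]$. Each is at least $1/e$, because $\tau^d\ge\tau^m\ge\frac12$ and by Lemma~\ref{lem:defects}.

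By Hoeffding's inequality, $O(J^2\varepsilon^{-2}\log J)$ exact samples for each factor give, with probability at least $\frac78$, estimates of all factors with relative error at most $\varepsilon/(2(J+1))$. Their product then has relative error at most $\varepsilon$. Draw all these samples in parallel, with an accuracy $\delta=(\varepsilon/N)^{O(1)}$ so small that their joint law is within distance $\frac18$ of the exact one. Finally, \eqref{equ:ends} gives $Y(1)$ explicitly and converts the estimate of $Y(0)$ into an estimate of $Z(G)$. The sums and products involved are computed in parallel time $O(\log^2(N/\varepsilon))$. \qed

\end{document}
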